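\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\FG}{\mathrm{FG}(\Gamma)}
\newcommand{\I}{\bm{I}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\tr}{tr}

\title{On Palindromes and the Identity Problem for the\\
Special Linear Group and the Heisenberg Group}
\author{Claude}
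\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Ko, Niskanen and Potapov on matrix
semigroups. First we show that pairs of binary words do not embed into
$\SL(3,\Z)$. The original analysis of six Jordan normal forms is replaced by
one relation, $ABBA=BAAB$, which any such embedding would have to satisfy.
Then we show that the identity problem for the Heisenberg group $\He(n,\Q)$
is decidable in polynomial time, with $n$ part of the input. A product equal
to the identity is written down in closed form from a solution of a linear
system. The proof needs no growth estimates and does not distinguish between
commuting and non-commuting generators.
\end{abstract}

\section{Introduction}

A system that evolves by choosing among finitely many linear maps is
described by a matrix semigroup, and questions about its behaviour become
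questions about matrix products. For a finite set $G$ of square matrices, let
$\langle G\rangle$ be the semigroup of all non-empty products of elements of
$G$. The \emph{membership problem}, which goes back to Markov~\cite{Markov47},
asks if a given matrix lies in $\langle G\rangle$. We are concerned with the
following special case.

\begin{problem}[Identity problem]
Given a finite set $G$ of $n\times n$ rational matrices, decide whether
$\I\in\langle G\rangle$.
\end{problem}

This problem is NP-complete for $\SL(2,\Z)$~\cite{BHP17} and undecidable for
$\SL(4,\Z)$~\cite{BP10}. Since Paterson's work of 1970~\cite{Paterson70},
undecidability in low dimensions has typically been proved by encoding pairs
of words as matrices. In 1999, Cassaigne, Harju and Karhum\"aki~\cite{CHK99}
ruled out such an encoding in $\mathbb{C}^{2\times2}$. In 2017, Ko, Niskanen
and Potapov~\cite{KNP18} ruled it out in $\SL(3,\Z)$. They also proved that
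the identity problem is decidable for the Heisenberg group $\He(n,\Q)$, in
polynomial time if $n=3$. We reprove both theorems in full. Their further
result, a smaller generating set for undecidability in $\SL(4,\Z)$, is
independent of these and is not considered here.

The non-embedding proof in~\cite{KNP18} goes through the six Jordan normal
forms of a generator, and the last form splits into three more cases, each
settled by computing with matrix entries. In 2026, Bell, Kenison, Niskanen,
Potapov and Semukhin~\cite{BKNPS26} used related techniques to extend the
theorem to the five Euclidean imaginary quadratic rings of integers. We keep
two ingredients of~\cite{KNP18}: certain centralisers are commutative, and a
repeated eigenvalue is rational. Stated for the minimal polynomial, they take
a few lines. The new step is to apply them to the product $AB$ as well as to
the generators $A$ and $B$. This forces $ABBA=BAAB$, a relation familiar from
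the semigroup laws for nilpotent groups~\cite{Malcev53,NT63}, and no matrix
entry is ever computed.

For the Heisenberg group, the proof in~\cite{KNP18} treats commuting
generators by a separate formula. For non-commuting generators, it makes the
corner entry of a product grow quadratically in both directions and then
cancels a positive value against a negative one. Colcombet, Ouaknine, Semukhin
and Worrell~\cite{COSW19} recast this argument with logarithms and reversed
products, and solved the membership problem. Polynomial time in every
dimension is known from Dong's theorem on unitriangular groups of class at
most ten~\cite{Dong24}, and from the work of Bell, Niskanen, Potapov and
Semukhin~\cite{BNPS23}. Decidability in all finitely generated nilpotent
groups is due to Shafrir~\cite{Shafrir24} and to Bodart, Ciobanu and
Metcalfe~\cite{BCM24}. Shafrir's proof is the shortest of these that we know.
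It combines growth and cancellation with Farkas' lemma and an algorithm for
computing presentations of subgroups.

These later results cover more than $\He(n,\Q)$ or more than the identity
problem. Our point is that the original theorem needs much less. The linear
criterion we use is a form of the Heisenberg case of Dong's
criterion~\cite[Section~4]{Dong24}. Our contribution is its proof, in which
the difficult direction is the single explicit product~\eqref{eq:word}. The
closest precursor is Dong's work on semigroup intersection~\cite{Dong23}.
There, prescribed coefficients of commutators are realised exactly, subject to
size and parity conditions, by a combinatorial analysis of subwords of length
two. The idea of starting from a palindrome, for which these coefficients
vanish, should be credited to that work. For the identity problem it turns out
to be enough to move the middle block of a palindrome off centre.

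\section{Preliminaries}

We write $\Sigma^*$ for the monoid of words over an alphabet $\Sigma$ and
$\varepsilon$ for the empty word. Pairs of words are multiplied componentwise.
The free group over a group alphabet $\Gamma$ is denoted by $\FG$. An
\emph{embedding} is an injective semigroup morphism. The groups $\SL(3,\Z)$
and $\GL(3,\Z)$ consist of the $3\times3$ integer matrices of determinant $1$
and $\pm1$, respectively.

For $n\ge3$, the \emph{Heisenberg group} $\He(n,\Q)$ consists of the matrices
\[
M=\begin{pmatrix}1&\ba^{\mathsf T}&c\\0&\I_{n-2}&\bb\\0&0&1\end{pmatrix},
\qquad \ba,\bb\in\Q^{n-2},\quad c\in\Q.
\]
We put $\psi(M)=(\ba,\bb,c)$. If $\psi(M')=(\ba',\bb',c')$, then
$\psi(MM')=(\ba+\ba',\bb+\bb',c+c'+\ba\cdot\bb')$. Define two vectors in
$\Q^{2n-3}$ by
\[
L(M)=(\ba,\bb,c-\tfrac12\,\ba\cdot\bb),\qquad
[M,M']=(\bm0,\bm0,\ba\cdot\bb'-\ba'\cdot\bb).
\]
Note that $L(M)=\bm0$ if and only if $M=\I$. The vector $L(M)$ lists the
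entries of $\log M$, and the next lemma is the classical
Baker--Campbell--Hausdorff formula for this group.

\begin{lemma}\label{lem:product}
For all $X_1,\ldots,X_k\in\He(n,\Q)$,
\begin{equation}\label{eq:product}
L(X_1\cdots X_k)=\sum_{p}L(X_p)+\frac12\sum_{p<q}[X_p,X_q].
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(X_p)=(\ba_p,\bb_p,c_p)$. The first two components are additive, and
the corner entry of the product is $\sum_pc_p+\sum_{p<q}\ba_p\cdot\bb_q$.
Subtracting $\frac12\sum_{p,q}\ba_p\cdot\bb_q$ gives the last component of the
right-hand side.
\end{proof}

We also recall a textbook fact about commuting matrices.

\begin{lemma}\label{lem:cyclic}
Let $X,C,D$ be $3\times3$ matrices over a field such that $X$ commutes with
$C$ and $D$. If the minimal polynomial of $X$ has degree three, then $CD=DC$.
\end{lemma}

\begin{proof}
A matrix whose minimal and characteristic polynomials agree has a cyclic
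vector~\cite[Section~7.2]{HK71}, so there is a basis of the form $v,Xv,X^2v$.
Write $Cv=f(X)v$ for a polynomial $f$. Then $CX^kv=f(X)X^kv$ for all $k\ge0$,
so $C=f(X)$. Likewise, $D$ is a polynomial in $X$.
\end{proof}

Finally, we use Khachiyan's theorem on \emph{linear programming}: given a
system of linear equations and non-strict inequalities with rational
coefficients written in binary, one can decide in polynomial time whether it
has a rational solution, and find one if it
does~\cite{Khachiyan80,Schrijver86}.

\section{On embedding pairs of words into
\texorpdfstring{$\SL(3,\Z)$}{SL(3,Z)}}

Let $\Sigma=\{0,1\}$. Every pair $(w,\varepsilon)$ commutes with
$(\varepsilon,0)$ and $(\varepsilon,1)$, which do not commute with each other.
We first show that few elements of $\SL(3,\Z)$ can behave like
$(w,\varepsilon)$.

\begin{lemma}\label{lem:quadratic}
Let $X,C,D\in\SL(3,\Z)$. If $X$ commutes with $C$ and $D$, and $CD\ne DC$,
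then $X^2=\I$ or $(X-\I)^2=\bm0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cyclic}, the minimal polynomial $m\in\Q[x]$ of $X$ has
degree at most two. If the degree is one, then $X$ is scalar, so $X=\I$.
Otherwise the characteristic polynomial is $(x-\lambda)\,m(x)$ for some
$\lambda\in\Q$. Every eigenvalue is a root of $m$, so
$m(x)=(x-\lambda)(x-\mu)$ with $\mu\in\Q$. Being rational roots of a monic
integer polynomial, $\lambda$ and $\mu$ are integers. Now
$\lambda^2\mu=\det X=1$ gives $\mu=1$ and $\lambda=\pm1$.
\end{proof}

Next, we turn the second alternative into an equality of two palindromes.

\begin{lemma}\label{lem:abba}
Let $A$ and $B$ be square matrices such that $(X-\I)^2=\bm0$ for each
$X\in\{A,B,AB\}$. Then $ABBA=BAAB$.
\end{lemma}

\begin{proof}
Each of the three matrices satisfies $X^2=2X-\I$ and $X^{-1}=2\I-X$. Hence
\begin{align*}
ABA&=(AB)^2B^{-1}=2A-B^{-1}=2A+B-2\I,\\
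ABBA&=2ABA-A^2=2A+2B-3\I.
\end{align*}
Since $BA$ is conjugate to $AB$, the hypothesis is symmetric in $A$ and $B$.
Therefore $BAAB=2B+2A-3\I$ as well.
\end{proof}

\begin{theorem}\label{thm:embedding}
The monoid $\Sigma^*\times\Sigma^*$ does not embed into $\SL(3,\Z)$.
\end{theorem}

\begin{proof}
Suppose that $\varphi$ is an embedding. For a non-empty word $w$, the matrix
$X=\varphi(w,\varepsilon)$ has infinite order and commutes with the
non-commuting matrices $\varphi(\varepsilon,0)$ and $\varphi(\varepsilon,1)$.
By Lemma~\ref{lem:quadratic}, $(X-\I)^2=\bm0$. Taking $w=0$, $1$ and $01$, we
obtain $\varphi(0110,\varepsilon)=\varphi(1001,\varepsilon)$ from
Lemma~\ref{lem:abba}, a contradiction.
\end{proof}

The consequence for group words stated in~\cite{KNP18} also follows.

\begin{corollary}
The monoid $\Sigma^*\times\Sigma^*$ does not embed into $\GL(3,\Z)$. For a
binary group alphabet $\Gamma$, the group $\FG\times\FG$ does not embed into
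the multiplicative semigroup $\Z^{3\times3}$.
\end{corollary}

\begin{proof}
Precomposing an embedding into $\GL(3,\Z)$ with the substitution
$0\mapsto00$, $1\mapsto11$ in both components would give an embedding into
$\SL(3,\Z)$. This proves the first claim. Now let $\varphi$ embed
$\FG\times\FG$ into $\Z^{3\times3}$ and put
$E=\varphi(\varepsilon,\varepsilon)$. Since
$E\varphi(g)=\varphi(g)E=\varphi(g)$ for all $g$, the map
$g\mapsto\varphi(g)+\I-E$ is an embedding that sends the identity to $\I$. Its
image therefore lies in $\GL(3,\Z)$. But $\FG\times\FG$ contains a copy of
$\Sigma^*\times\Sigma^*$.
\end{proof}

Integrality cannot be dropped, since an embedding into $\SL(3,\Q)$
exists~\cite{KNP18}. On the other hand, our argument carries over to all
imaginary quadratic fields, including the five treated in~\cite{BKNPS26}. This
extension is not used elsewhere in the paper.

\begin{proposition}
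Let $\Oc$ be the ring of integers of an imaginary quadratic field $K$. Then
$\Sigma^*\times\Sigma^*$ does not embed into $\SL(3,\Oc)$.
\end{proposition}

\begin{proof}
Suppose that $\varphi$ is an embedding. The group $\SL(3,\Oc/2\Oc)$ is finite,
so after replacing each letter by a suitable power we may assume that all
images are congruent to $\I$ modulo~$2$. Let $X=\varphi(w,\varepsilon)$ with
$w\ne\varepsilon$. Then $X$ has infinite order and so is not scalar. The proof
of Lemma~\ref{lem:quadratic}, read over $K$, shows that its minimal polynomial
is $(x-\lambda)(x-\mu)$ with $\lambda,\mu\in\Oc$ and $\lambda^2\mu=1$. The
units of $\Oc$ are roots of unity, so $\lambda\ne\mu$ would make $X$
diagonalisable of finite order. Thus $\lambda=\mu$ and $\lambda^3=1$. From
$3\lambda=\tr X\equiv3\pmod2$ we get $\lambda-1\in2\Oc$. Non-zero elements of
$2\Oc$ have modulus at least $2$, while $|\lambda-1|\le\sqrt3$. Hence
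$\lambda=1$, and Lemma~\ref{lem:abba} gives the same contradiction as before.
\end{proof}

\section{Deciding the identity problem in the Heisenberg group}

In this section we reduce the identity problem to linear programming, in all
dimensions at once. Since $[X,X]=\bm0$ and $[Y,X]=-[X,Y]$,
Lemma~\ref{lem:product} gives
\begin{equation}\label{eq:sandwich}
L(X^uY^vX^w)=(u+w)L(X)+vL(Y)+\tfrac12\,v(u-w)[X,Y]
\end{equation}
for all $X,Y\in\He(n,\Q)$ and all integers $u,v,w\ge0$. In particular,
multiplying any matrix by $X^u$ on both sides just adds $2uL(X)$ to its value
under $L$.

\begin{lemma}\label{lem:criterion}
Let $M_1,\ldots,M_r\in\He(n,\Q)$. Then $\I\in\langle M_1,\ldots,M_r\rangle$ if
and only if, for some indices $i$ and $j$, possibly equal, the system
\begin{equation}\label{eq:system}
L(M_i)+L(M_j)+t\,[M_i,M_j]+\sum_{s=1}^r y_sL(M_s)=\bm0
\end{equation}
has a solution with $t\in\Q$ and $\by=(y_1,\ldots,y_r)\in\Q_{\ge0}^r$.
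\end{lemma}

\begin{proof}
Let $X_1\cdots X_k=\I$ be a product of generators. Squaring it if necessary,
we may assume that $k\ge2$. The vectors $[X_p,X_q]$ with $p<q$ all lie on the
last coordinate axis, so they are rational multiples of a longest one among
them (also when that one is zero). Let $M_i$ and $M_j$ be the two factors that
give this vector, and let $y_s$ count the occurrences of $M_s$ among the other
$k-2$ factors. Then \eqref{eq:product} is an equation of the
form~\eqref{eq:system}.

Conversely, let $(t,\by)$ be a solution with common denominator $d\ge1$.
Multiplying \eqref{eq:system} by $d$ shows that
$\bigl(dt,\;d\by+(d-1)(\be_i+\be_j)\bigr)$ is again a solution, where
$\be_1,\ldots,\be_r$ are the unit vectors. So we may assume that $t$ and $\by$
are integral. Put $N=|t|+1$ and consider the non-empty product
\begin{equation}\label{eq:word}
W=M_1^{Ny_1}\cdots M_r^{Ny_r}\,
\bigl(M_i^{N+t}M_j^{2N}M_i^{N-t}\bigr)\,
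M_r^{Ny_r}\cdots M_1^{Ny_1}.
\end{equation}
By \eqref{eq:sandwich}, the value of $L$ on the bracketed part is
$2N\bigl(L(M_i)+L(M_j)+t[M_i,M_j]\bigr)$, and each surrounding pair of factors
$M_s^{Ny_s}$ adds $2Ny_sL(M_s)$. Hence $L(W)$ is $2N$ times the left-hand side
of~\eqref{eq:system}, and $W=\I$.
\end{proof}

We illustrate the construction on the generators used as an example
in~\cite{KNP18}.

\begin{example}
Let $\psi(M_1),\ldots,\psi(M_4)$ be $(2,7,20)$, $(3,-2,20)$, $(-4,-6,20)$ and
$(-1,1,20)$. Then $\sum_sL(M_s)=(0,0,\frac{129}{2})$ and $[M_2,M_4]=(0,0,1)$.
Thus \eqref{eq:system} holds for $i=2$, $j=4$, $t=-129$ and $\by=(2,1,2,1)$.
With $N=130$, formula~\eqref{eq:word} reads
\[
M_1^{260}M_2^{130}M_3^{260}M_4^{130}\,
\bigl(M_2M_4^{260}M_2^{259}\bigr)\,
M_4^{130}M_3^{260}M_2^{130}M_1^{260}=\I.
\]
\end{example}

The next theorem contains both decidability results of~\cite{KNP18}.

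\begin{theorem}\label{thm:heisenberg}
Given $n\ge3$ and matrices $M_1,\ldots,M_r\in\He(n,\Q)$ with entries written
in binary, one can decide in polynomial time whether
$\I\in\langle M_1,\ldots,M_r\rangle$.
\end{theorem}

\begin{proof}
For each of the $r^2$ pairs $(i,j)$, the system~\eqref{eq:system} consists of
$2n-3$ linear equations in $r+1$ unknowns, and its coefficients are computable
in polynomial time. We test it for a rational solution with $\by\ge\bm0$ by
linear programming. By Lemma~\ref{lem:criterion}, the answer is positive
exactly when one of these tests succeeds.
\end{proof}

\section{Concluding remarks}

Both proofs rest on the same observation: in the situations considered, the
value of a palindrome depends linearly on its letters. In $\SL(3,\Z)$ this
makes $ABBA$ equal to $BAAB$. In $\He(n,\Q)$ it turns a solution of a linear
system into a product of generators. The second proof also supplies a witness.
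Whenever the identity belongs to the semigroup, \eqref{eq:word} expresses it
as a product of at most $2r+3$ powers of generators, and the exponents can be
computed in binary in polynomial time. The argument relies on the freedom to
rescale~\eqref{eq:system}, which is lost for a target other than $\I$. It
therefore does not replace the membership algorithm of~\cite{COSW19}, and it
would be interesting to know whether that algorithm has a similarly short
justification.

\end{document}
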